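\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\hq}{/\!\!/}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uhom}{\underline{\mathrm{Hom}}}
\newcommand{\uint}{\underline{\mathrm{Int}}}

\begin{document}

\title{Cohomology with values in a crossed tower over a site}
\author{Claude}
\date{Autonomous unpublished manuscript}
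\maketitle

\chapter*{Introduction}

Debremaeker \cite{Deb} attaches a set $H^2(\Phi)$, functorially, to every sheaf of crossed groups $\Phi=(A,\Pi)$ on a site $E$. His main theorem says that a short exact sequence $\Phi\to\Phi'\to\Phi''$ yields a natural exact sequence
\[
1\to H^0(\Phi)\to\dots\to H^1(\Phi'')\to H^2(\Phi)\to H^2(\Phi')\to H^2(\Phi'').
\]
This leaves two matters unsettled.
\begin{enumerate}
\item[(1)] The sequence stops. It does not say which classes of $H^2(\Phi'')$ lift, and for abelian sheaves it gives only nine terms of the usual sequence.
\item[(2)] It is not clear which coefficients are really needed. The best one could hope for is a family of functors $H^n$, defined on sheaves of crossed groups or even on sheaves of groups, which continues the sequence indefinitely.
\end{enumerate}

We settle both matters on an arbitrary site. Our coefficients are \emph{crossed towers}, which carry one layer of operators for each degree. A tower of height $0$ is a sheaf of groups, and a tower of height $1$ is a sheaf of crossed groups. The results are the following.
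\begin{enumerate}
\item[(A)] \emph{Crossed towers have functorial cohomology sets $H^n$ for all $n\ge0$, and a short exact sequence of towers yields a natural infinite exact sequence. Every short exact sequence of sheaves of crossed groups has a canonical prolongation to a short exact sequence of towers. The resulting cohomology sequence is Debremaeker's in degrees $\le2$, and it is the usual one in the abelian case} (Theorems \ref{les} and \ref{prolong}). The new terms are computed in Theorem \ref{terms}.
\item[(B)] \emph{Towers of height $n$ give an exact sequence up to $H^{n+1}(\Phi'')$. It can be continued naturally by one more term, functorial in $\Phi$, only on those sites where every class of every $H^{n+1}(\Phi'')$ lifts} (Theorem \ref{all}). So the hope expressed in (2) fails as soon as $H^2(M)\ne0$ for one abelian sheaf $M$.
\item[(C)] \emph{If only strict sequences are admitted, such a term exists in height $n\ge1$ if, and only if, every locally split monomorphism of abelian sheaves is injective on $H^{n+2}$} (Theorem \ref{strict}). In height $1$, strict means that $\Pi''=\Pi/\rho(A)$. Over a field or a paracompact space the condition says that $H^{n+2}$ vanishes identically.
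\end{enumerate}

Several continuations of the sequence are known. In the cohomology of groups, Dedecker \cite{Ded} and then Bullejos and Cegarra \cite{BC} defined an $H^3$ with enriched coefficients. The principle that each new degree calls for new operators is Dedecker's. Breen \cite{Br1} interpreted $H^2(\Phi)$ as hypercohomology, and he classified $2$-gerbes in \cite{Br2}. Aldrovandi and Noohi \cite{AN1,AN2} extended functoriality and exactness to weak morphisms. For suitable abelian kernels, Borovoi \cite[2.17--2.18]{Bo1} gave an obstruction class with values in a group that depends on the cocycle to be lifted. Gonz\'alez-Avil\'es \cite{GA} obtained an infinite sequence for quasi-abelian crossed modules. Statement (A) has no restriction on the degree or the site, and no commutativity hypothesis. As to (B) and (C), the particular $H^2$ of Springer and Giraud is well known not to be functorial, and the lack of a functorial substitute is remarked on in the introduction to \cite{Bo1}. We know of no earlier theorem that excludes all possible definitions.

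Chapter \ref{simp} contains the homotopical tools, which are standard in nature. Chapter \ref{deb} recalls Debremaeker's theorem. Chapters \ref{tow} and \ref{pro} prove (A), and Chapter \ref{obs} proves (B) and (C).

The site $E$ is fixed and omitted from the notation. We write $e$ for the final sheaf. A \emph{cover} is a sheaf $U$ such that $U\to e$ is an epimorphism. Formulas involving elements refer to local sections. The twist of an object $X$ by a torsor $P$ is written ${}^PX$.

\chapter{Simplicial groups on a site}\label{simp}

\section{The set $H^1$}

By a \emph{simplicial group} we mean a simplicial sheaf of groups. A sheaf of groups is regarded as a constant simplicial group. Weak equivalences are the local ones, and $[e,X]$ denotes the morphisms in the homotopy category of simplicial sheaves.

For a simplicial group $G$, let $\EE G$ be the simplicial group with $(\EE G)_q=\mathrm{Map}(\{0,\dots,q\},G_q)$. It is contractible, and it contains $G$ as the subgroup of constant maps. We set
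\[
\BB G=\EE G/G,\qquad H^1(G)=[e,\BB G].
\]
If $K$ is abelian, then $K[1]=\BB K$ is again an abelian simplicial group, and we obtain $K[n]$ by iteration. We identify abelian simplicial groups with complexes. Then $K[n]$ is naturally quasi-isomorphic to the usual shift.

We use the following facts from local homotopy theory \cite{Ja}.
\begin{enumerate}
\item[(F1)] A weak equivalence of simplicial groups induces a bijection on $H^1$. This applies in particular to an epimorphism with contractible kernel.
\item[(F2)] For a sheaf of groups $G$, the derived space of sections of $\BB G$ is the nerve of the groupoid of $G$-torsors. For an abelian simplicial group, $H^1$ is hypercohomology.
\item[(F3)] The pullback square of a local fibration is homotopy cartesian. If $X$ is the homotopy pullback of $Y\to Z\leftarrow Y'$, then $[e,X]\to[e,Y]\times_{[e,Z]}[e,Y']$ is surjective.
\end{enumerate}

Let $\Gamma$ be a sheaf of groups and $K$ a complex of $\Gamma$-modules. We denote by $H^m_\Gamma(K)$ the set of isomorphism classes of pairs $(P,w)$, where $P$ is a $\Gamma$-torsor and $w\in H^m({}^PK)$. The classes of the pairs $(P,0)$ are the \emph{zero classes}.

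\begin{lemma}\label{twist}
For a simplicial $\Gamma$-module $K$ there is a bijection $H^1(K\rtimes\Gamma)\cong H^1_\Gamma(K)$, natural in $(K,\Gamma)$. The image of $H^1(\Gamma)$ corresponds to the zero classes.
\end{lemma}
\begin{proof}
The map $\BB(K\rtimes\Gamma)\to\BB\Gamma$ is the bundle associated with the action of $\Gamma$ on the pointed object $\BB K$. Its homotopy fibre over a torsor $P$ is $\BB({}^PK)$. So the derived space of sections of $\BB(K\rtimes\Gamma)$ is fibred over the groupoid of torsors, and the fibre over $P$ has $H^1({}^PK)$ as its set of components.
\end{proof}

\section{Simplicial crossed groups}

A \emph{simplicial crossed group} $(A,\Pi)$ is a morphism of simplicial groups $\rho\colon A\to\Pi$ together with an action of $\Pi$ on $A$, such that $\rho({}^pa)=p\rho(a)p^{-1}$ and ${}^{\rho(a)}b=aba^{-1}$. A normal subgroup gives an example.

By these two axioms, the elements $(a^{-1},\rho(a))$, for $a\in A$, form a subgroup $D$ of $\EE A\rtimes\Pi$ which is centralized by $\EE A$ and normalized by $\Pi$. We define
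\[
\Pi\hq A=(\EE A\rtimes\Pi)/D .
\]
This is the usual homotopy quotient; compare \cite{Lo,FH}. Each $q$-simplex has a unique representative whose first coordinate in $A_q^{q+1}$ is $1$. Hence, naturally in $(A,\Pi)$,
\begin{equation}\label{coord}
(\Pi\hq A)_q\cong A_q^{\,q}\times\Pi_q
\end{equation}
as sheaves of sets.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[\rm(a)] $\Pi\hq1=\Pi$, and $A\hq A$ is contractible. If $\rho$ is trivial, then $\Pi\hq A=A[1]\rtimes\Pi$. If $\Pi$ is abelian and acts trivially, then $\Pi\hq A$ is a cone of $\rho$.
\item[\rm(b)] Let $(A',\Pi')\to(A'',\Pi'')$ consist of two epimorphisms, with kernels $A$ and $N$. Then $\Pi'\hq A'\to\Pi''\hq A''$ is an epimorphism with kernel $N\hq A$.
\item[\rm(c)] If $A$ is normal in $G$, then $G\hq A\to G/A$ is an epimorphism with contractible kernel.
\item[\rm(d)] If $(A',\Pi)$ is a simplicial crossed group and $A\subset A'$ is a $\Pi$-stable subgroup, then the sheaf of cosets $(\Pi\hq A')/(\Pi\hq A)$ is naturally isomorphic to $\BB(A'/A)$.
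\end{enumerate}
\end{lemma}
\begin{proof}
(a) follows from the definition. Here $A\hq A\cong\EE A$, and in the last case $\Pi\hq A$ is the pushout of $\EE A\hookleftarrow A\to\Pi$. Assertion (b) follows from \eqref{coord}. Assertion (c) is (b) for $(A,G)\to(1,G/A)$.

For (d), note first that $A$ is normal in $A'$. The inverse image of $\Pi\hq A$ in $\EE A'\rtimes\Pi$ is $(\EE A\cdot A')\rtimes\Pi$. So the sheaf of cosets is $\EE A'/(\EE A\cdot A')=\BB(A'/A)$.
\end{proof}

The next lemma will give exactness at every term beyond $H^1(\Phi')$.

\begin{lemma}\label{square}
Let $(A',\Pi)\to(B',\Sigma)$ be a morphism of simplicial crossed groups. Suppose that it maps a $\Pi$-stable subgroup $A\subset A'$ into a $\Sigma$-stable subgroup $B\subset B'$ and induces an isomorphism $A'/A\cong B'/B$. Then the square
\[
\begin{CD}
\BB(\Pi\hq A)@>>>\BB(\Sigma\hq B)\\
@VVV @VVV\\
\BB(\Pi\hq A')@>>>\BB(\Sigma\hq B')
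\end{CD}
\]
is homotopy cartesian. In particular, a class of $H^1(\Pi\hq A')$ and a class of $H^1(\Sigma\hq B)$ with the same image in $H^1(\Sigma\hq B')$ come from a common class of $H^1(\Pi\hq A)$.
\end{lemma}
\begin{proof}
Write $H\subset G$ for the groups of the left column and $H^*\subset G^*$ for those of the right column. The map $\BB H\to\EE G/H$ is a weak equivalence. The map $\EE G/H\to\BB G$ is the sheafification of a sectionwise Kan fibration, hence a local fibration. It is the bundle with fibre $G/H$ associated with $\EE G\to\BB G$. The same holds for $H^*\subset G^*$.

By Lemma \ref{basic}(d), the $G$-equivariant map $G/H\to G^*/H^*$ is an isomorphism. So $\EE G/H$ is the pullback of $\EE G^*/H^*$ along $\BB G\to\BB G^*$, and (F3) applies.
\end{proof}

The last lemma is an instance of the reversible butterflies of \cite{AN1}.

\begin{lemma}\label{butterfly}
Let $A$ and $C$ be normal subgroups of a simplicial group $G$ which centralize each other. Then $(A,G/C)$, $(C,G/A)$ and $(A\times C,G)$ are simplicial crossed groups, and
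\[
(G/C)\hq A\longleftarrow G\hq(A\times C)\longrightarrow(G/A)\hq C
\]
are epimorphisms with contractible kernels.
\end{lemma}
\begin{proof}
The actions are given by conjugation, and $A\times C\to G$ is multiplication. The axioms hold because $A$ and $C$ commute. By Lemma \ref{basic}(b) the kernels are $C\hq C$ and $A\hq A$.
\end{proof}

\chapter{The cohomology of Debremaeker}\label{deb}

\section{The exact sequence}

Let $\Phi=(A,\Pi)$ be a sheaf of crossed groups. One sets $H^i(\Phi)=H^i(A)$ for $i=0,1$. The set $H^2(\Phi)$ consists of the equivalence classes of $(A,\Pi)$-gerbes \cite[Ch.~3 and 4]{Deb}. A class is \emph{neutral} if its gerbe has a section. The \emph{unit class} is that of the gerbe of $A$-torsors.

A sequence
\begin{equation}\label{ses}
\Phi=(A,\Pi)\xrightarrow{(f,\varphi)}\Phi'=(A',\Pi')\xrightarrow{(h,\psi)}\Phi''=(A'',\Pi'')
\end{equation}
is \emph{short exact} if $1\to A\to A'\to A''\to1$ is exact, $\varphi$ is an isomorphism and $\psi$ is an epimorphism. We identify $\Pi'$ with $\Pi$. We call the sequence \emph{strict} if $\ker\psi=\rho(A)$, and \emph{abelian} if $\Pi=1$.

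\begin{theorem}[{\cite[Ch.~4]{Deb}}]\label{debthm}
A short exact sequence \eqref{ses} has a natural coboundary $d\colon H^1(\Phi'')\to H^2(\Phi)$ with the following properties. A class $x$ comes from $H^1(\Phi')$ exactly when $dx$ is neutral. A class of $H^2(\Phi)$ lies in the image of $d$ exactly when it becomes the unit class in $H^2(\Phi')$. A class of $H^2(\Phi')$ comes from $H^2(\Phi)$ exactly when it becomes neutral in $H^2(\Phi'')$.
\end{theorem}

An account in terms of cocycles, for the cohomology of a group, is given in \cite{Bo2}.

\section{Translation into simplicial terms}

Breen \cite[Thm.~6.2]{Br1} identifies $H^1(\Pi\hq A)$ with the classes of torsors under the gr-stack of $(A,\Pi)$. Aldrovandi and Noohi \cite{AN2} identify these torsors with $(A,\Pi)$-gerbes, compatibly with change of coefficients. So there is a natural bijection
\begin{equation}\label{compare}
H^1(\Pi\hq A)\cong H^2(A,\Pi).
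\end{equation}
In homotopical language, the gerbe attached to $x$ is the homotopy fibre of $\BB\Pi\to\BB(\Pi\hq A)$ over $x$, together with its map to $\BB\Pi$. Thus the neutral classes form the image of $H^1(\Pi)$, and the unit class is the base point.

Under \eqref{compare}, an $A''$-torsor $P$, viewed in $H^1(A'\hq A)$, corresponds to the homotopy fibre of $\BB A'\to\BB A''$ over $P$. This is the gerbe of liftings of $P$. Debremaeker's $d(P)$ is its image under $(A,A')\to(A,\Pi)$. So $d$ is the composite
\begin{equation}\label{d1}
H^1(A'')\cong H^1(A'\hq A)\to H^1(\Pi\hq A).
\end{equation}

\chapter{Crossed towers}\label{tow}

We now repeat the passage from $A$ to $\Pi\hq A$. Iterated crossed structures go back to Loday \cite{Lo}. The form used here is adapted to the notion of exactness in \eqref{ses}.

\section{Definition of $H^n$}

\begin{definition}
A \emph{crossed tower} $\Phi$ consists of the following data for every $n\ge1$:
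\begin{enumerate}
\item[(a)] a simplicial group $G_n$ and a normal subgroup $A_n\subset G_n$;
\item[(b)] a simplicial crossed group $(A_n,\Pi_n)$ and a morphism $(\id,\rho_n)\colon(A_n,G_n)\to(A_n,\Pi_n)$;
\item[(c)] a normal subgroup $N_n\subset\Pi_n$ containing $\rho_n(A_n)$.
\end{enumerate}
We require that $G_1=A_1$, that $A_1$, $\Pi_1$, $N_1$ be sheaves of groups, and that
\[
G_{n+1}=\Pi_n\hq A_n,\qquad A_{n+1}=N_n\hq A_n .
\]
A \emph{morphism} of towers is a family of morphisms of the $G_n$ and the $\Pi_n$ which respects all these data, the morphism of the $G_{n+1}$ being induced by that of the $(A_n,\Pi_n)$.

A \emph{tower of height $n\ge1$} consists of the data (a), (b) in indices $\le n$ and the data (c) in indices $<n$. A tower of height $0$ is a sheaf of groups $G_1=A_1$.
\end{definition}

A tower of height $n$ determines $G_1,\dots,G_{n+1}$. A tower of height $1$ is a sheaf of crossed groups.

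\begin{definition}
We set $H^0(\Phi)=H^0(A_1)$, and $H^n(\Phi)=H^1(G_n)$ for $n\ge1$. A class of $H^{n+1}(\Phi)=H^1(\Pi_n\hq A_n)$ is \emph{neutral} if it comes from $H^1(\Pi_n)$. It is a \emph{unit class} if it comes from $H^1(G_n\hq A_n)$.
\end{definition}

These sets are functors of $\Phi$, and morphisms preserve neutral classes and unit classes. Since $G_1\hq A_1$ is contractible, there is only one unit class in degree $2$. By \eqref{compare}, in degrees $\le2$ we recover Debremaeker's cohomology of $(A_1,\Pi_1)$ with its distinguished classes.

\begin{example}\label{module}
Let $V$ be a module over a sheaf of groups $\Sigma$. Take $A_1=V$, $\rho_1=1$, and $\Pi_n=\Sigma$, $N_n=1$ for all $n$. For $n\ge2$ we get $A_n=V[n-1]$ and $G_n=V[n-1]\rtimes\Sigma$, and we let $\rho_n$ be the projection. This is a crossed tower $\Psi_\Sigma(V)$. By Lemma \ref{twist},
\[
H^n(\Psi_\Sigma(V))=H^n_\Sigma(V)\qquad(n\ge2).
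\]
For $\Sigma=1$ this is the usual group $H^n(V)$, and $0$ is the only neutral class and the only unit class.
\end{example}

\section{Exactness and naturality}

\begin{definition}
A sequence of crossed towers $\Phi\xrightarrow{f}\Phi'\xrightarrow{h}\Phi''$ is \emph{short exact} if $1\to A_1\to A_1'\to A_1''\to1$ is exact and, for every $n\ge1$,
\begin{enumerate}
\item[(a)] $\Pi_n\to\Pi_n'$ is an isomorphism and $\Pi_n'\to\Pi_n''$ is an epimorphism;
\item[(b)] the kernel of $\Pi_n\to\Pi_n''$ is $N_n$, and $N_n'\to N_n''$ is an epimorphism.
\end{enumerate}
For towers of height $m$ we require (a) for $n\le m$ and (b) for $n<m$.
\end{definition}

In height $0$ this is a short exact sequence of sheaves of groups. In height $1$ it is Debremaeker's notion. We always identify $\Pi_n'$ with $\Pi_n$.

The two sequences
\begin{equation}\label{kernels}
1\to A_n\to A_n'\to A_n''\to1,\qquad 1\to A_n\to G_n'\to G_n''\to1
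\end{equation}
are exact for every $n$. For $n=1$ this is the hypothesis. To pass from $n$ to $n+1$, apply Lemma \ref{basic}(b) to $(A_n',N_n')\to(A_n'',N_n'')$ and to $(A_n',\Pi_n)\to(A_n'',\Pi_n'')$. Both have kernel $(A_n,N_n)$.

By Lemma \ref{basic}(c) we may therefore define a coboundary
\[
d\colon H^n(\Phi'')=H^1(G_n'')\cong H^1(G_n'\hq A_n)\longrightarrow H^1(\Pi_n\hq A_n)=H^{n+1}(\Phi),
\]
where the arrow is induced by $(\id,\rho_n')$. For $n=1$ this is \eqref{d1}.

\begin{theorem}\label{les}
A short exact sequence of crossed towers gives a sequence
\[
1\to H^0(\Phi)\to\dots\to H^n(\Phi')\xrightarrow{h}H^n(\Phi'')\xrightarrow{d}H^{n+1}(\Phi)\xrightarrow{f}H^{n+1}(\Phi')\xrightarrow{h}H^{n+1}(\Phi'')\to\cdots
\]
which is natural for all morphisms of short exact sequences. Its first six terms form an exact sequence of pointed sets, and for every $n\ge1$:
\begin{enumerate}
\item[\rm(i)] $x\in H^n(\Phi'')$ lies in the image of $h$ if, and only if, $d(x)$ is neutral;
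\item[\rm(ii)] $x\in H^{n+1}(\Phi)$ lies in the image of $d$ if, and only if, $f(x)$ is a unit class;
\item[\rm(iii)] $x\in H^{n+1}(\Phi')$ lies in the image of $f$ if, and only if, $h(x)$ is neutral.
\end{enumerate}
For towers of height $m$ the same holds up to the term $H^{m+1}(\Phi'')$.
\end{theorem}
\begin{proof}
The first six terms are those of \cite[Ch.~III]{Gi}. Naturality is clear from the definition of $d$. For the rest we apply Lemma \ref{square} three times.

For (i), use $(A_n,G_n')\to(A_n,\Pi_n)$ with both subgroups trivial. For (ii), use $(A_n',G_n')\to(A_n',\Pi_n)$ with both subgroups equal to $A_n$. For (iii), use $(A_n',\Pi_n)\to(A_n'',\Pi_n'')$ with the subgroups $A_n$ and $1$, which is permitted by \eqref{kernels}. The corresponding squares of simplicial groups are
\[
\begin{CD}
G_n'@>>>\Pi_n\\ @VVV@VVV\\ G_n'\hq A_n@>>>\Pi_n\hq A_n
\end{CD}
\qquad
\begin{CD}
G_n'\hq A_n@>>>\Pi_n\hq A_n\\ @VVV@VVV\\ G_n'\hq A_n'@>>>\Pi_n\hq A_n'
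\end{CD}
\qquad
\begin{CD}
\Pi_n\hq A_n@>>>\Pi_n''\\ @VVV@VVV\\ \Pi_n\hq A_n'@>>>\Pi_n''\hq A_n''.
\end{CD}
\]
In each case the commutativity of the square gives ``only if'', and the last assertion of Lemma \ref{square} gives ``if''. The argument in index $n$ uses only the data of height $n$.
\end{proof}

\chapter{Prolongation of a short exact sequence}\label{pro}

Debremaeker turns an extension $1\to A\to B\to C\to1$ of sheaves of groups into a short exact sequence of crossed groups by taking as operators the quotients $\uint(B)$ and $\uint(C)$ of $B$ and $C$ by their centres. We imitate this at every level of a tower.

\section{Construction of the towers}

Given a short exact sequence \eqref{ses}, we put
\[
N=\ker\psi,\qquad \Gamma=\Pi''/\rho''(A''),\qquad W'=(\ker\rho')^N,\qquad W''=\ker\rho''.
\]
The subgroup $W'$ of $N$-invariants is $\Pi$-stable because $N$ is normal. It is central in $A'$, so $N\rho'(A')$ acts trivially on it. Since $\Gamma=\Pi/N\rho'(A')$, we obtain a morphism of $\Gamma$-modules $h\colon W'\to W''$.

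\begin{theorem}\label{prolong}
Every short exact sequence \eqref{ses} is the part of height $1$ of a canonical short exact sequence of crossed towers. Hence the sequence of Theorem \ref{debthm} extends to all degrees, with the exactness properties of Theorem \ref{les}.

The construction is functorial for the morphisms of short exact sequences which respect the subgroups $W'$. For an abelian sequence it gives the usual long exact cohomology sequence, up to the sign convention for the coboundaries.
\end{theorem}
\begin{proof}
In index $1$ we take
\[
N_1=N,\qquad N_1'=N\rho'(A'),\qquad N_1''=\rho''(A''),\qquad C_1'=W',\qquad C_1''=W''.
\]
Suppose that the three towers have been built in indices $\le n$, that they satisfy the exactness conditions there, and that the following holds.
\begin{quote}
$(*_n)$\ \ We have $\Pi_n/N_n'=\Pi_n''/N_n''=\Gamma$. The kernel of $A_n'\to\Pi_n$ contains $C_n'=W'[n-1]$ as a stable subgroup on which $\Pi_n$ acts through $\Gamma$. The same is true of $C_n''=W''[n-1]$ in $A_n''$, and $h$ induces the natural map $C_n'\to C_n''$.
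\end{quote}
This is the case for $n=1$.

The groups $G_{n+1}$ and $A_{n+1}$ of the three towers are now determined, and \eqref{kernels} holds in index $n+1$. By Lemma \ref{basic}(b) we have $G_{n+1}'/A_{n+1}'=G_{n+1}''/A_{n+1}''=\Gamma$.

Put $C_{n+1}'=1\hq C_n'=W'[n]\subset A_{n+1}'$. It is normal in $G_{n+1}'$, being the kernel of the map to $\Pi_n\hq(A_n'/C_n')$. It is also central in $A_{n+1}'$. Indeed, $A_{n+1}'$ is generated by the images of $\EE A_n'$ and $N_n'$, and both centralize $\EE C_n'$: the first because the kernel of a crossed group is central, the second by $(*_n)$. We define $C_{n+1}''$ in the same way, and we set
\begin{gather*}
\Pi_{n+1}=\Pi_{n+1}'=G_{n+1}'/C_{n+1}',\qquad \Pi_{n+1}''=G_{n+1}''/C_{n+1}'',\\
N_{n+1}=\ker(\Pi_{n+1}\to\Pi_{n+1}''),\qquad N_{n+1}'=A_{n+1}'/C_{n+1}',\qquad N_{n+1}''=A_{n+1}''/C_{n+1}''.
\end{gather*}
Let $\rho_{n+1}'$ and $\rho_{n+1}''$ be the quotient maps, and let $\rho_{n+1}$ be the restriction of $\rho_{n+1}'$ to $G_{n+1}$.

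By the centrality just proved, conjugation induces an action of $\Pi_{n+1}$ on $A_{n+1}'$ and an action of $\Pi_{n+1}''$ on $A_{n+1}''$. Since $A_{n+1}$ is the kernel of $G_{n+1}'\to G_{n+1}''$, it is $\Pi_{n+1}$-stable and $\rho_{n+1}(A_{n+1})\subset N_{n+1}$. The maps $\Pi_{n+1}\to\Pi_{n+1}''$ and $N_{n+1}'\to N_{n+1}''$ are epimorphisms by \eqref{kernels}. Both $N_{n+1}'$ and $N_{n+1}''$ are the kernels of the projections to $\Gamma$, so $N_{n+1}\subset N_{n+1}'$. Thus the exactness conditions hold in index $n+1$, and so does $(*_{n+1})$.

Every step is functorial once $W'$ is respected. For an abelian sequence we have $W'=A'$ and $W''=A''$. By induction $C_n'=G_n'$ and $C_n''=G_n''$, so all the operator groups are trivial. The towers are then $\Psi_1(A)$, $\Psi_1(A')$, $\Psi_1(A'')$. The map $d$ is induced by the shifts of
\[
A''\xleftarrow{\ \sim\ }\mathrm{Cone}(A\to A')\longrightarrow A[1],
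\]
which is the usual description of the coboundary.
\end{proof}

\begin{remark}
The construction is functorial on the full subcategory of sequences for which $N$ acts trivially on $Z'=\ker\rho'$. This subcategory contains all strict sequences. No functorial prolongation which gives the towers $\Psi_1$ on abelian sequences can exist on a larger full subcategory.

Indeed, the abelian sequence $\ker\rho\to Z'\to Z'/\ker\rho$ maps to \eqref{ses}. If this morphism extends to towers, then $Z'[1]$ has trivial image in $\Pi_2$. It therefore centralizes $A_2'$, which contains $N$. So $N$ acts trivially on $Z'$.
\end{remark}

\section{The terms of degree at least $3$}

We keep the letters $\Phi,\Phi',\Phi''$ for the towers just constructed.

\begin{theorem}\label{terms}\leavevmode
\begin{enumerate}
\item[\rm(i)] For $n\ge3$ we have $H^n(\Phi')\cong H^n_\Gamma(W')$ and $H^n(\Phi'')\cong H^n_\Gamma(W'')$. The map between them is induced by $h$, and the unit classes are the zero classes.
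\item[\rm(ii)] $H^3(\Phi)\cong H^1\big((\Pi''\hq A'')\hq W'[1]\big)$. For $n\ge4$ we have $H^n(\Phi)\cong H^n_\Gamma(W'\to W'')$, the complex being placed in degrees $0$ and $1$.
\item[\rm(iii)] If \eqref{ses} is strict, then $W'=\ker\rho'$, and $H^n(\Phi)\cong H^n_\Gamma(\ker\rho)$ for all $n\ge3$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $n\ge2$. Lemma \ref{butterfly}, applied to $A_n'$ and $C_n'$ in $G_n'$, gives
\[
G_{n+1}'=(G_n'/C_n')\hq A_n'\simeq\Gamma\hq C_n'=W'[n]\rtimes\Gamma .
\]
The map $G_n'\hq A_n'\to G_{n+1}'$ lifts to the middle term $G_n'\hq(A_n'\times C_n')$ of that lemma. Its composite with the right-hand arrow is the weak equivalence $G_n'\hq A_n'\to\Gamma$ followed by the inclusion of $\Gamma$. The same holds for $\Phi''$, compatibly with $h$. Now apply Lemma \ref{twist}.

(ii) Lemma \ref{butterfly}, applied to $A_n$ and $C_n'$ in $G_n'$, gives $G_{n+1}\simeq G_n''\hq C_n'$ for $n\ge2$. For $n=2$ this is the first assertion.

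Let $n\ge3$ and $J=G_{n-1}''\hq(A_{n-1}''\times C_{n-1}'')$. As in (i), we have epimorphisms over $\Gamma$ with contractible kernels
\[
G_n''\longleftarrow J\longrightarrow C_n''\rtimes\Gamma .
\]
The map $c\mapsto(h(c),h(c)^{-1})$ sends $C_{n-1}'$ into the kernel of $A_{n-1}''\times C_{n-1}''\to G_{n-1}''$. It induces a morphism $C_n'\to J$, which is a simplicial crossed group when $J$ acts through $\Gamma$. Its composites with the two arrows above are $h$ and $-h$. By Lemma \ref{basic}(b),
\[
G_n''\hq C_n'\longleftarrow J\hq C_n'\longrightarrow(C_n''\hq C_n')\rtimes\Gamma
\]
are again epimorphisms with contractible kernels. Finally, $C_n''\hq C_n'$ is a cone of $-h\colon W'[n-1]\to W''[n-1]$. Lemma \ref{twist} gives $H^{n+1}(\Phi)\cong H^{n+1}_\Gamma(W'\to W'')$.

(iii) Put $Z=\ker\rho$. Since $N=\rho(A)$ acts on $A'$ by inner automorphisms, $W'=\ker\rho'$. A section of $W''$ lifts locally to some $a'\in A'$ with $\rho'(a')\in\rho(A)$, and hence to a section of $W'$. So $0\to Z\to W'\to W''\to0$ is exact, and (ii) settles the case $n\ge4$.

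For $n=3$, the quotient $A_2/Z[1]=N\hq N$ is contractible. By Lemma \ref{basic}(d), the inclusion
\[
Z[2]\rtimes\Pi_2=\Pi_2\hq Z[1]\longrightarrow\Pi_2\hq A_2=G_3
\]
has a contractible sheaf of cosets, so it is a weak equivalence. Moreover $\Pi_2=\Pi\hq\rho'(A')$ maps onto $\Gamma$ with contractible kernel. Hence $G_3\simeq Z[2]\rtimes\Gamma$.
\end{proof}

\chapter{Functorial obstructions}\label{obs}

The set $H^3(\Phi)$ of Theorem \ref{terms} depends on more than the crossed group $(A,\Pi)$. We now determine when such a dependence can be avoided.

\begin{definition}
Fix $n\ge0$ and a class of short exact sequences $\cS\colon\Phi\to\Phi'\to\Phi''$ of height $n$. A \emph{natural coboundary} for this class consists of a functor $T$ from towers of height $n$ to sets and of maps
\[
d_\cS\colon H^{n+1}(\Phi'')\to T(\Phi),
\]
natural for all morphisms between sequences of the class. It is a \emph{functorial obstruction} if there are subsets $T(\Phi)'\subset T(\Phi)$ such that, for every $\cS$, a class $x$ lifts to $H^{n+1}(\Phi')$ exactly when $d_\cS(x)\in T(\Phi)'$.
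\end{definition}

Any natural continuation of the sequence by a functor of $\Phi$, exact at $H^{n+1}(\Phi'')$, is a functorial obstruction. We do not assume that $T$ agrees with abelian cohomology, or that morphisms preserve the subsets $T(\Phi)'$.

\section{Arbitrary short exact sequences}

We consider the following condition on the site.
\begin{quote}
(L)\ \ For every epimorphism of sheaves of groups $B\to C$, the map $H^1(B)\to H^1(C)$ is surjective.
\end{quote}
It implies $H^2(M)=0$ for every abelian sheaf $M$. Indeed, if $M\subset I$ with $I$ injective, then $H^1(I)=0$ and $H^1(I/M)\cong H^2(M)$. By dimension shifting, $H^m(M)=0$ for all $m\ge2$.

\begin{proposition}\label{swap}
For the class of all short exact sequences of sheaves of groups, the maps $d_\cS$ of any natural coboundary are constant.
\end{proposition}
\begin{proof}
Let $\cS$ be $1\to A\to B\to C\to1$, and let $x\in H^1(C)$. Consider the sequence
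\[
1\to A\times A\to(B\times B)\rtimes\ZZ/2\to(C\times C)\rtimes\ZZ/2\to1,
\]
where $\ZZ/2$ exchanges the factors. The inclusions of the two factors are morphisms $i_1,i_2$ from $\cS$ to this sequence. On $C$ they are conjugate by a global section, so they induce the same map on $H^1(C)$. By naturality, $T(i_1)d_\cS(x)=T(i_2)d_\cS(x)$ in $T(A\times A)$.

Now apply $T(\mathrm{pr}_1)$. We get $d_\cS(x)=T(\varepsilon)d_\cS(x)$, where $\varepsilon$ is the trivial endomorphism of $A$. By naturality for the trivial endomorphism of $\cS$, the right-hand side is the value of $d_\cS$ at the base point.
\end{proof}

\begin{theorem}\label{all}
For every $n\ge0$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a functorial obstruction for the class of all short exact sequences of height $n$;
\item[\rm(ii)] $H^{n+1}(\Phi')\to H^{n+1}(\Phi'')$ is surjective for every such sequence.
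\end{enumerate}
These conditions imply {\rm(L)}. For $n=0$ and $n=1$ they are equivalent to {\rm(L)}.
\end{theorem}
\begin{proof}
If (ii) holds, we may take for $T(\Phi)$ a point. For $n=0$, condition (ii) is (L), and (i) implies it by Proposition \ref{swap}, since the base point lifts.

Let $n\ge1$ and assume (i). Let $\Sigma\to\Sigma''$ be an epimorphism of simplicial groups, which we take to be sheaves of groups if $n=1$. Write $\langle\Sigma\rangle$ for the tower of height $n$ with $\Pi_n=\Sigma$ and all other data trivial. Then $H^{n+1}(\langle\Sigma\rangle)=H^1(\Sigma)$. The short exact sequence $\langle\Sigma\rangle\to\langle\Sigma\rangle\to\langle\Sigma''\rangle$ maps to $\langle\Sigma\rangle\to\langle\Sigma\rangle\to\langle1\rangle$ by a morphism which is the identity on the first term. Its coboundary is therefore constant, so $H^1(\Sigma)\to H^1(\Sigma'')$ is surjective. This proves (L). If $n\ge2$, we may apply it to $G_{n+1}'\to G_{n+1}''$, which is an epimorphism by Lemma \ref{basic}(b), and we obtain (ii).

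It remains to deduce (ii) from (L) when $n=1$. Let $(B,\Sigma)$ be any sheaf of crossed groups, and let $Z$ be the kernel of $\rho\colon B\to\Sigma$. By (L), every class of $H^2(B/Z,\Sigma)=H^1(\Sigma/\rho(B))$ is neutral. By Theorem \ref{debthm}, every class of $H^2(B,\Sigma)$ then comes from $H^2(Z,\Sigma)=H^2_\Sigma(Z)$. This set consists of zero classes, because abelian $H^2$ vanishes. So every class of $H^2(B,\Sigma)$ is neutral.

In particular, every class of $H^2(\Phi'')$ comes from $H^1(\Pi'')$. By (L) it comes from $H^1(\Pi)$, and hence from $H^2(\Phi')$.
\end{proof}

\begin{corollary}
Debremaeker's sequence can be continued naturally and exactly to all degrees by functors on sheaves of crossed groups if, and only if, the site satisfies {\rm(L)}. If {\rm(L)} fails, not even one term can be added.
\end{corollary}
\begin{proof}
Under (L), take a point for every term of degree $\ge3$. The rest is Theorem \ref{all} for $n=1$.
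\end{proof}

\section{Strict sequences}

For $n=1$ the preceding proof rests on the fact that $\Phi$ does not determine $\ker\psi$. In a strict sequence it does, so this case needs a different argument.

For a tower $\Phi$ of height $n\ge1$, put
\[
R(\Phi)=\ker(A_n\to\Pi_n),\qquad Z(\Phi)=\pi_{n-1}R(\Phi).
\]
Thus $Z(\Phi)$ is a module over $\pi_0\Pi_n$, functorial in $\Phi$. A short exact sequence of height $n$ is \emph{strict} if the kernel of $\Pi_n\to\Pi_n''$ is $\rho_n(A_n)$ and $\pi_iR(\Phi)=0$ for $i\ne n-1$. For $n=1$ the second condition is automatic, and we recover the definition of Chapter \ref{deb}.

We call a monomorphism of abelian sheaves \emph{locally split} if it has a retraction over some cover. We consider the following condition.
\begin{quote}
$(\mathrm C_m)$\ \ For every locally split monomorphism of abelian sheaves $M\to L$, the map $H^m(M)\to H^m(L)$ is injective.
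\end{quote}
For a cover $U$, put $M^U=\uhom(U,M)$. The morphism $M\to M^U$ is locally split, since over $U$ we can evaluate at the diagonal section.

\begin{theorem}\label{strict}
For every $n\ge1$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a functorial obstruction for the strict sequences of height $n$;
\item[\rm(ii)] there is a functorial obstruction for those strict sequences of height $n$ in which every $\Pi_k\to\Pi_k''$ is an isomorphism of abelian sheaves;
\item[\rm(iii)] the site satisfies $(\mathrm C_{n+2})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii).

\medskip
\noindent\emph{{\rm(ii)} implies {\rm(iii)}.} Let $0\to M\to L\to Q\to0$ be a locally split exact sequence of abelian sheaves, with coboundary $\delta$. Let $y\in H^{n+1}(Q)$. We must show that $\delta y=0$.

Put $\Sigma=\uhom(Q,M)$, the sheaf of homomorphisms. Let it act trivially on $M$, $L$ and $Q$, and let it act on $L\oplus Q$ by
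\[
\sigma\cdot(l,q)=(l+\sigma(q),q).
\]
This action preserves $M\oplus Q$, and the quotient is $L/M=Q$ with the trivial action. The isomorphisms of extensions $M\oplus Q\to L$ form a $\Sigma$-torsor $P_1$, and ${}^{P_1}(M\oplus Q)\cong L$ compatibly with the inclusions of $M$. Let $P_0$ be the trivial torsor.

Write $\Psi(V)$ for the part of height $n$ of the tower $\Psi_\Sigma(V)$ of Example \ref{module}. When $\Sigma$ acts trivially on $V$, we also define a tower $\Psi^+(V)$ of height $n$. For $n=1$ it is the crossed group $\mathrm{pr}_2\colon V\times\Sigma\to\Sigma$. For $n\ge2$ it is obtained from $\Psi(V)$ by replacing $N_{n-1}=1$ with $N_{n-1}=\Sigma$. In both cases $(A_n,\Pi_n)$ is the projection $V[n-1]\times\Sigma\to\Sigma$ with the trivial action, so $G_{n+1}=V[n]\times(\Sigma\hq\Sigma)$. The inclusion $\Psi(V)\to\Psi^+(V)$ therefore induces on $H^{n+1}$ the projection
\begin{equation}\label{forget}
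H^1(\Sigma)\times H^{n+1}(V)\to H^{n+1}(V).
\end{equation}

Now consider the commutative diagram
\[
\begin{CD}
\cS_1\colon\quad@.\Psi(M)@>>>\Psi^+(L)@>>>\Psi^+(Q)\\
@.@|@AAA@AAA\\
\cS_0\colon\quad@.\Psi(M)@>>>\Psi(L)@>>>\Psi(Q)\\
@.@VjVV@VVV@|\\
\cS_2\colon\quad@.\Psi(M\oplus Q)@>>>\Psi(L\oplus Q)@>>>\Psi(Q).
\end{CD}
\]
The downward arrows are the inclusions of the first summands. The three rows belong to the class described in (ii).

Let $x_i=(P_i,y)\in H^{n+1}(\Psi(Q))$ for $i=0,1$. By \eqref{forget}, $x_0$ and $x_1$ have the same image in $H^{n+1}(\Psi^+(Q))$. Naturality for $\cS_0\to\cS_1$ gives $d_{\cS_0}(x_0)=d_{\cS_0}(x_1)$. Applying $T(j)$, we obtain
\[
d_{\cS_2}(x_0)=d_{\cS_2}(x_1).
\]
So $x_0$ lifts in $\cS_2$ if, and only if, $x_1$ does.

By Lemma \ref{twist}, a class $(P,y)$ lifts in $\cS_2$ exactly when $y$ comes from $H^{n+1}({}^P(L\oplus Q))$. By the naturality of the abelian coboundary, this means that $\delta y$ vanishes in $H^{n+2}({}^P(M\oplus Q))$. For $P=P_1$ this group is $H^{n+2}(L)$, where $\delta y$ does vanish. Hence $x_1$ lifts, and so does $x_0$. Thus $\delta y$ vanishes in $H^{n+2}(M\oplus Q)$, that is, $\delta y=0$.

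\medskip
\noindent\emph{{\rm(iii)} implies {\rm(i)}.} We proceed in three steps.

\smallskip
\emph{Step 1: the twisted obstruction class.} This step is classical; compare \cite[2.18]{Bo1} and \cite[\S7.2.2]{Lu}. Let $\cS$ be strict, and write $G'=G_{n+1}'$, $G''=G_{n+1}''$, $N=\rho_n(A_n)$ and $Z=Z(\Phi)$. By Lemma \ref{basic}(b), the kernel $K=N\hq A_n$ of $G'\to G''$ is an extension of $N\hq N$ by $R(\Phi)[1]$. So its only homotopy sheaf is $\pi_nK=Z$. Conjugation makes $Z$ a module over $\Gamma=\pi_0G'=\pi_0G''$. The map $\pi_0\Pi_n\to\Gamma$ is an epimorphism compatible with the two actions on $Z$.

Let $x\in H^1(G'')$. Let $P$ be the $\Gamma$-torsor that it induces, and let $F$ be the homotopy fibre of $\BB G'\to\BB G''$ over $x$. Then $x$ lifts exactly when $[e,F]\neq\emptyset$. Locally $F$ is $\BB K$, an Eilenberg--Mac Lane object of degree $n+1\ge2$. By the Hurewicz theorem, the truncated chain complex $\tau_{\le n+1}\ZZ[F]$ has only two homology sheaves, namely $\ZZ$ in degree $0$ and ${}^PZ$ in degree $n+1$. By the same theorem, $F$ is weakly equivalent to the fibre over $1$ of the augmentation $\tau_{\le n+1}\ZZ[F]\to\ZZ$. Hence $x$ lifts exactly when the coboundary
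\[
w\in H^{n+2}({}^PZ)
\]
of $1\in H^0(\ZZ)$ is zero. The pair $(P,w)$ is determined by $x$ up to isomorphism. By construction it is natural in $\cS$.

\smallskip
\emph{Step 2: the functor $T$.} Fix a set $\cU$ of covers such that every cover receives a morphism from a member of $\cU$. For example, take the covers which are sums of distinct members of a small generating family.

Let $\Phi$ be any tower of height $n$. Let $X(\Phi)$ be the set of pairs $(U,c)$ with $U\in\cU$ and $c\in H^{n+2}(Z(\Phi)^U)$. Write $(V,c')\le(U,c)$ if there are a morphism $r\colon V\to U$ and a section $p\in(\pi_0\Pi_n)(V)$ such that $c'=p\cdot r^*c$. This is a preorder, and a morphism of towers $u$ induces a monotone map $u_*$.

Let $T(\Phi)$ be the set of filters of $X(\Phi)$, that is, of its nonempty subsets which are upward closed and downward directed. Let $T(u)$ send a filter to the upward closure of its image under $u_*$. This defines a functor. Let $T(\Phi)'$ consist of the filters which contain a pair of the form $(U,0)$.

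\smallskip
\emph{Step 3: the coboundary.} Let $x$ and $(P,w)$ be as in Step 1. A section $t\in P(U)$ identifies ${}^PZ$ with $Z$ over $U$. It thus gives a locally split monomorphism
\[
{}^PZ\to({}^PZ)^U\cong Z^U .
\]
Let $w_t\in H^{n+2}(Z^U)$ be the image of $w$. We have $w_{r^*t}=r^*w_t$, and $w_{t\gamma}=\gamma^{-1}\cdot w_t$ for $\gamma\in\Gamma(U)$. Put
\[
D(x)=\{(U,w_t): U\in\cU,\ t\in P(U)\}\subset X(\Phi).
\]
This set is nonempty and depends only on $x$. We define $d_\cS(x)$ to be its upward closure.

Let $u\colon\cS\to\cS^*$ be a morphism of strict sequences, and mark with a star the objects attached to $\cS^*$ and to the image $x^*$ of $x$. By Step 1 we have $u_*w_t=w^*_{u(t)}$, so $u_*D(x)\subset D(x^*)$. Now let $t\in P(U)$ and $s\in P^*(U')$. Over $U\times U'$ the sections $u(t)$ and $s$ differ by a section of $\Gamma^*$. This section lifts to $\pi_0\Pi_n^*$ over some $V\in\cU$ mapping to $U\times U'$. Therefore
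\begin{equation}\label{cofinal}
(V,w_{t|V})\le(U,w_t)\qquad\text{and}\qquad u_*(V,w_{t|V})\le(U',w^*_s).
\end{equation}
For $u=\id$, \eqref{cofinal} shows that $D(x)$ is downward directed, so $d_\cS(x)\in T(\Phi)$. For general $u$ it shows that $u_*D(x)$ and $D(x^*)$ have the same upward closure, so $d$ is natural.

Finally, every pair below $(U,0)$ has the form $(V,0)$. Hence $d_\cS(x)\in T(\Phi)'$ exactly when some $w_t$ is zero. By $(\mathrm C_{n+2})$ this is equivalent to $w=0$, that is, to the existence of a lift of $x$.
\end{proof}

\begin{examples}\leavevmode
\begin{enumerate}
\item Suppose that every abelian class of degree $m\ge1$ is a \v Cech class. This holds on the \'etale site of a field and on a paracompact Hausdorff space. Then $(\mathrm C_m)$ is equivalent to the vanishing of $H^m(M)$ for all $M$. Indeed, the \v Cech complex of $M^U$ for the cover $U$ is the \v Cech complex of $M$ for the split epimorphism $U\times U\to U$, and so it is exact in positive degrees. Hence a \v Cech class for $U$ vanishes in $H^m(M^U)$.
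\item On the \'etale site of $\mathbb R$, take $M=Q=\ZZ/2$ and $L=(\ZZ/2)[\mathrm{Gal}(\mathbb C/\mathbb R)]$. Then $\delta\ne0$ in every degree. For $n=1$, the sequences $\cS_0,\cS_1,\cS_2$ rule out a functorial $H^3$ using only abelian groups of order at most $8$.
\item Let $X=S^2\cup\{a,b\}$, the open sets being those of $S^2$ together with $U_a=S^2\cup\{a\}$, $U_b=S^2\cup\{b\}$ and $X$. Taking sections over $U_a$ or $U_b$ is taking a stalk, so it is exact. The Mayer--Vietoris sequence gives $H^3(X,M)\cong H^2(S^2,M)$, naturally in $M$. A locally split monomorphism splits over $U_a$, hence over $S^2$. So $(\mathrm C_3)$ holds, although $H^3(X,\ZZ)\ne0$. On this space the strict sequences of crossed groups have a functorial obstruction, and it is not vacuous.
\end{enumerate}
\end{examples}

\section{Relation to the abelian coboundary}

One might give up exactness and ask only for a natural coboundary which agrees with the usual one on abelian sequences. This also fails unless $(\mathrm C_3)$ holds.

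\begin{proposition}
Let $(T,d)$ be a natural coboundary for all short exact sequences of sheaves of crossed groups. Then $d_\cS$ is constant for every locally split abelian sequence $\cS$.
\end{proposition}
\begin{proof}
We first show that the coboundary of any sequence \eqref{ses} takes a single value on the classes which lift. The short exact sequence $(1,\Pi)\to(A',\Pi)\to(A',\Pi)$ maps to $(1,\Pi)\to(\Pi,\Pi)\to(\Pi,\Pi)$, by the identity on the first term. As $H^2(\Pi,\Pi)$ is a point, its coboundary is constant. It also maps to \eqref{ses}, by $(h,\psi)$ on the last term, and the claim follows by naturality.

Now let $\cS$ be $0\to M\to L\to Q\to0$. Let $\Sigma=\uhom(Q,M)$ act on $L$ as the group of automorphisms of this extension. Then $\cS$ maps to the short exact sequence
\[
\cS^*\colon\quad(M,\Sigma)\to(L,\Sigma)\to(Q,1).
\]
Some twist of $L$ by a $\Sigma$-torsor is split. By Lemma \ref{twist}, every class of $H^2(Q)$ lifts in $\cS^*$, so $d_{\cS^*}$ is constant. Since $\Sigma$ acts trivially on $M$, the morphism $(M,1)\to(M,\Sigma)$ has a retraction. Hence $T(M,1)\to T(M,\Sigma)$ is injective, and $d_\cS$ is constant.
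\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item By Proposition \ref{swap}, the defects of Giraud's $H^2$ are not due to his choice of definition. No functor of the kernel alone can receive a nonconstant natural coboundary, on any site. The enlargement of the coefficients made by Dedecker and Debremaeker was therefore necessary.
\item For a strict sequence of crossed groups, Theorem \ref{terms}(iii) shows which datum is missing from $(A,\Pi)$. It is the quotient $\Gamma$ of $\Pi$ whose torsors twist $\ker\rho$. In the proof of Theorem \ref{strict} for $n=1$, the sequences $\cS_0$ and $\cS_1$ have the same first term, while $\Gamma=\Sigma$ for one and $\Gamma=1$ for the other.
\item One question is left open. On the exceptional sites which satisfy $(\mathrm C_3)$ and have nonzero $H^3$, Theorem \ref{strict} provides one further term for strict sequences of crossed groups. We do not know whether those sequences can then be continued to all degrees by functors of crossed groups which extend abelian cohomology.
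\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AN1} E. Aldrovandi and B. Noohi, \emph{Butterflies I: Morphisms of 2-group stacks}, Adv. Math. 221 (2009), 687--773.
\bibitem{AN2} E. Aldrovandi and B. Noohi, \emph{Butterflies II: Torsors for 2-group stacks}, Adv. Math. 225 (2010), 922--976.
\bibitem{Bo1} M. Borovoi, \emph{Non-abelian hypercohomology of a group with coefficients in a crossed module, and Galois cohomology}, preprint, 1991--1992; arXiv:2606.07768.
\bibitem{Bo2} M. Borovoi, \emph{Nonabelian $H^2$ with coefficients in a group and with coefficients in a crossed module}, arXiv:1608.07366.
\bibitem{Br1} L. Breen, \emph{Bitorseurs et cohomologie non ab\'elienne}, The Grothendieck Festschrift, vol.~I, Birkh\"auser, 1990, 401--476.
\bibitem{Br2} L. Breen, \emph{On the classification of 2-gerbes and 2-stacks}, Ast\'erisque 225 (1994).
\bibitem{BC} M. Bullejos and A. M. Cegarra, \emph{A 3-dimensional non-abelian cohomology of groups with applications to homotopy classification of continuous maps}, Canad. J. Math. 43 (1991), 265--296.
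\bibitem{Deb} R. Debremaeker, \emph{Cohomology with values in a sheaf of crossed groups over a site}, thesis, 1976; English translation, arXiv:1702.02128.
\bibitem{Ded} P. Dedecker, \emph{Three dimensional non-abelian cohomology for groups}, Lecture Notes in Math. 92, Springer, 1969, 32--64.
\bibitem{FH} E. D. Farjoun and K. Hess, \emph{Normal and conormal maps in homotopy theory}, arXiv:1011.5597.
\bibitem{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. 179, Springer, 1971.
\bibitem{GA} C. D. Gonz\'alez-Avil\'es, \emph{Quasi-abelian crossed modules and nonabelian cohomology}, arXiv:1110.4542.
\bibitem{Ja} J. F. Jardine, \emph{Local homotopy theory}, Springer Monographs in Mathematics, 2015.
\bibitem{Lo} J.-L. Loday, \emph{Spaces with finitely many non-trivial homotopy groups}, J. Pure Appl. Algebra 24 (1982), 179--202.
\bibitem{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
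\end{thebibliography}

\end{document}
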